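\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\prcond}[2]{\mathbb{P}\!\left(#1\;\middle\vert\;#2\right)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{A direct computation of the separation distance for random walks on the chambers of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Nestoridi's formula for the separation distance of a group-invariant random walk on the chambers of a central hyperplane arrangement. The known proof matches an upper bound, coming from a strong stationary time, with a separate lower bound. We instead evaluate the smallest entry in each column of the $t$-step transition matrix, and obtain the formula by adding these entries. The same identity gives the separation distance for arbitrary weights.
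\end{abstract}

\section{Introduction}
Hyperplane arrangements provide a common framework for many card shuffles and hypercube walks (\cite{BHR}, \cite{BD}). Nestoridi \cite{Nes} showed that, when such a walk is symmetric enough, its separation distance is the tail of a coupon collecting time. We show that this formula can be read directly off the transition matrix.

Let $\cA$ be a finite set of linear hyperplanes in $\mathbb{R}^n$, with set of faces $\cF$ and set of chambers $\cC$. Fix a probability measure $w$ on $\cF$ that is \emph{separating}: no hyperplane of $\cA$ contains all the faces of positive weight. Draw $F_1,F_2,\ldots$ independently from $w$ and put
$$X_t=F_t\cdots F_2F_1,$$
where the product of faces is the one recalled in Section \ref{product}. The walk started at the chamber $C$ is at $X_tC$ after $t$ steps. Write $\pi$ for its stationary measure, $s(t)$ for its separation distance, and $T$ for the least $t$ such that $X_t$ is a chamber. Our goal is the following result, which is the main theorem of \cite{Nes}.

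\begin{theorem}[Nestoridi]\label{main}
Let $G$ be a group acting on $\mathbb{R}^n$ that permutes the hyperplanes of $\cA$ and is transitive on $\cC$. Suppose that $w(gF)=w(F)$ for all $g\in G$ and $F\in\cF$. Then, for all $t\geq 0$,
$$s(t)=\pr{T>t}.$$
\end{theorem}

The action may be by linear maps or, more generally, by homeomorphisms. The proof rests on one identity, which holds for every chamber $D$ and every choice of weights:
\begin{equation}\label{key}
\min_{C\in\cC}\pr{X_tC=D}=\pr{X_t=D}.
\end{equation}
Summed over $D$, the right side gives $\pr{T\leq t}$. Under the symmetry assumption all the terms are equal, so the left side sums to $1-s(t)$.

Since \eqref{key} needs no symmetry, it also tells us what happens for general weights. Let $Z=F_1F_2\cdots F_T$ be the chamber obtained by multiplying the faces in the reverse order.

\begin{theorem}\label{general}
For every central arrangement and every separating $w$,
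$$s(t)=\max_{D:\,\pi(D)>0}\prcond{T>t}{Z=D}.$$
In particular $s(t)\geq\pr{T>t}$, with equality if and only if the event $\{T>t\}$ is independent of $Z$.
\end{theorem}

The inequality $s(t)\geq \pr{T>t}$ is Theorem 4 of \cite{Nes}. Theorem \ref{general} is a by-product, and is not used in the proof of Theorem \ref{main}.

\subsection{Literature and organization of the paper}
The walk was introduced by Bidigare, Hanlon and Rockmore \cite{BHR}. Brown and Diaconis \cite{BD} identified $\pi$ with the law of $Z$, an instance of coupling from the past \cite{PW}, and bounded the total variation distance by $\pr{T>t}$. Athanasiadis and Diaconis \cite{AthD} proved that bound again by a coupling.

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{Nes}, whose upper bound goes back to \cite{Nes16}. The recent papers \cite{FN} and \cite{Feng} cite it. That proof is not long, but it has four steps.
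\begin{enumerate}
\item[(i)] The uniformity of $\pi$ is quoted from \cite{BD}.
\item[(ii)] An induction on the conditional law of the walk shows that $T$ is a strong stationary time.
\item[(iii)] An inequality of Aldous and Diaconis \cite{AD} turns this into an upper bound on $s(t)$.
\item[(iv)] A separate theorem supplies the lower bound. It selects a chamber whose probability given $T\leq t$ is at most its stationary probability, and starts the walk at the opposite chamber.
\end{enumerate}
We keep two ideas from \cite{Nes}: the opposite chamber, and the invariance of the product of the faces under $G$. The simplification comes from observing that the opposite chamber is an exact minimizer, for every target $D$. The two bounds are then replaced by one chain of equalities. No strong stationary time, conditioning or choice of a special chamber is involved, and the argument relies on no outside result about these walks.

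There are other precedents. The opposite chamber is a halting state in the sense of Diaconis and Fill \cite[Remark 2.39]{DF}. For riffle shuffles, the formula of Bayer and Diaconis \cite{BaD} already shows that the reversed deck is the least likely one. The law of a coalescence time given the output, which appears in Theorem \ref{general}, is familiar from perfect sampling (\cite{FMMR}, \cite{DoF}).

Section \ref{prelim} fixes the definitions and Section \ref{braid} illustrates the two theorems. Section \ref{proofmain}, which depends only on Section \ref{prelim}, proves Theorem \ref{main}. Section \ref{proofgeneral} proves Theorem \ref{general}.

\section{Preliminaries}\label{prelim}
\subsection{The product of faces}\label{product}
Choose a positive side for each $H\in\cA$. Every point of $\mathbb{R}^n$ then has a sign vector in $\{+,-,0\}^{\cA}$. A face is the set of all points with a given sign vector, and we identify it with that vector. The chambers are the faces with no zero coordinate. Since the hyperplanes are linear, $-D$ is a chamber whenever $D$ is.

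The product $FF'$ is obtained by filling in the zeros of $F$ with the signs of $F'$:
\begin{equation}\label{rule}
(FF')_H=\begin{cases}F_H, & \text{if } F_H\neq 0,\\ F'_H, & \text{if } F_H=0.\end{cases}
\end{equation}
This is the sign vector of $x+\varepsilon y$ for $x\in F$, $y\in F'$ and small $\varepsilon>0$, so it is a face. The product is associative, and the empty product $X_0$ is the zero sign vector. A product is a chamber exactly when each coordinate is non-zero in some factor. Hence the order of the factors does not affect $T$, we have $\{T\leq t\}=\{X_t\in\cC\}$, and $T$ is almost surely finite because $w$ is separating.

A homeomorphism $g$ that permutes the hyperplanes carries the two sides of $H$ to the two sides of $gH$. It therefore acts on sign vectors by permuting the coordinates and negating some of them. Both operations respect \eqref{rule}, so
\begin{equation}\label{equiv}
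g(FF')=(gF)(gF').
\end{equation}

\subsection{The stationary measure and the separation distance}
The following fact, due to Brown and Diaconis \cite{BD}, is what makes $\pi$ well defined. We include the proof to keep the paper self-contained.

\begin{lemma}\label{stat}
The walk has a unique stationary measure, namely $\pi(D)=\lim_{t\to\infty}\pr{X_t=D}$.
\end{lemma}
\begin{proof}
A finite Markov chain has a stationary measure $\pi$, and any such measure satisfies $\pi(D)=\sum_C\pi(C)\pr{X_tC=D}$. Since $X_tC=X_t$ when $T\leq t$, this differs from $\pr{X_t=D}$ by at most $\pr{T>t}$, which tends to zero.
\end{proof}

The separation distance is defined by
$$1-s(t)=\min_{D}\,\min_{C}\,\frac{\pr{X_tC=D}}{\pi(D)},$$
where $C$ runs over all chambers and $D$ over those with $\pi(D)>0$.

\section{The braid arrangement and card shuffles}\label{braid}
The faces of the arrangement $\{x_i=x_j\}_{i<j}$ are the ordered partitions of $\{1,\ldots,n\}$, and its chambers are the orderings of a deck of $n$ cards. The product $FF'$ splits each block of $F$ according to $F'$. The group $S_n$ is transitive on the chambers.

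\paragraph{Inverse riffle shuffles.}
Give every card an independent fair bit, and let the face consist of the cards with bit $0$ followed by the cards with bit $1$. These weights are $S_n$-invariant, and $T\leq t$ means that the $n$ cards have received distinct strings of $t$ bits. Theorem \ref{main} gives the classical formula (\cite{AD}, \cite{BaD})
$$s(t)=1-\prod_{i=1}^{n-1}\left(1-\frac{i}{2^t}\right).$$

\paragraph{The Tsetlin library.}
Here card $i$ is moved to the top with probability $w_i$, where $w_1\geq\cdots\geq w_n>0$. The separation distance of this chain was found by Fill \cite{Fill}, and Theorem \ref{general} recovers it as follows. The chamber $Z$ lists the cards in the order in which they are first picked, and $T$ is the time needed to see $n-1$ different cards. For $D=(d_1,\ldots,d_n)$ put $a_k=w_{d_1}+\cdots+w_{d_k}$, with $a_0=0$. The probability that $Z=D$ and that the successive waits for a new card are $j_0,\ldots,j_{n-2}\geq 1$ equals
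$$\prod_{k=0}^{n-2}a_k^{\,j_k-1}\,w_{d_{k+1}}.$$
Given $Z=D$, the waits are thus independent geometric variables with failure probabilities $a_k$. The order $D=(1,\ldots,n)$ maximizes all the $a_k$ at once. Therefore
$$s(t)=\pr{\xi_0+\cdots+\xi_{n-2}>t},$$
where the $\xi_k$ are independent and geometric on $\{1,2,\ldots\}$, with failure probabilities $w_1+\cdots+w_k$.

\begin{remark}
For $n=3$ and $t\geq1$ this gives $s(t)=w_1^{t-1}$, while $\pr{T>t}=w_1^t+w_2^t+w_3^t$. So the invariance of $w$ cannot be dropped from Theorem \ref{main}. In particular, the equality $s(t)=\pr{T>t}$ stated for the Tsetlin library in \cite[Section 3]{Nes} can fail when the weights are unequal.
\end{remark}

\section{The proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a chamber $D$. If $X_t=D$, then $X_tC=D$ for every chamber $C$. For $C=-D$ the converse holds as well: a zero coordinate of $X_t$ would be filled in with the sign opposite to that of $D$, so $X_t(-D)=D$ forces $X_t$ to have no zeros, and then $X_t=D$. This proves \eqref{key}.

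By \eqref{equiv} and the invariance of $w$, the face $gX_t=(gF_t)\cdots(gF_1)$ has the same law as $X_t$. Since $G$ is transitive on $\cC$, the probability $\pr{X_t=D}$ is the same for all chambers $D$. So is its limit $\pi(D)$, which must then be $1/|\cC|$. Hence, by \eqref{key},
\[
1-s(t)=|\cC|\,\min_{D\in\cC}\pr{X_t=D}=\sum_{D\in\cC}\pr{X_t=D}=\pr{T\leq t}.\qedhere
\]
\end{proof}

\begin{remark}
That $T$ is a strong stationary time in the sense of \cite{Nes} is now a consequence of the computation. For all chambers $C$ and $D$,
$$\pr{X_tC=D,\ T\leq t}=\pr{X_t=D}=\pi(D)\,\pr{T\leq t}.$$
\end{remark}

\section{The proof of Theorem \ref{general}}\label{proofgeneral}

\begin{proof}[Proof of Theorem \ref{general}]
The reversed product $F_1\cdots F_t$ has the same law as $X_t$. It is not a chamber for $t<T$, and it equals $Z$ for $t\geq T$. Thus, for every chamber $D$,
$$\pr{X_t=D}=\pr{T\leq t,\ Z=D},$$
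and Lemma \ref{stat} gives $\pi(D)=\pr{Z=D}$. The proof of \eqref{key} did not use $G$, so
$$1-s(t)=\min_{D:\,\pi(D)>0}\frac{\pr{X_t=D}}{\pi(D)}=\min_{D:\,\pi(D)>0}\prcond{T\leq t}{Z=D}.$$
This is the claimed formula. Finally, $\pr{T>t}$ is the $\pi$-average of the numbers $\prcond{T>t}{Z=D}$. It is at most their maximum, with equality exactly when they all coincide, that is, when $\{T>t\}$ is independent of $Z$.
\end{proof}

\end{document}
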